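\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ind}{index}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\rk}{rank}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\Spinc}{\mathrm{Spin}^c}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\kt}{\mathfrak{t}}
\newcommand{\kh}{\mathfrak{h}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ext}{{\textstyle\bigwedge}}

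\begin{document}

\title{Quantisation commutes with reduction for virtual $\Spinc$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that quantisation commutes with reduction for possibly singular, noncompact zero sets of equivariant sections, under an inequality on isotropy weights that cannot be weakened. As an application, we obtain a version of the principle for quaternionic reduction of $\Spin^h$-manifolds.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $K$ be a compact, connected Lie group, and let $Z$ be the zero set of an equivariant section $s$ of a vector bundle $E$ over a $K$-manifold $M$. No transversality is assumed, so $Z$ may be very singular. A $\Spinc$-structure on $TM\oplus E$ determines an equivariant index supported on $Z$, and a moment map. We decompose this index into irreducible representations in terms of reduced spaces, when the moment map is proper on $Z$. The case $E=0$ is the setting of Hochs and Song \cite{HS}.

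\subsection*{Quantisation and reduction}

Guillemin and Sternberg \cite{GS} proposed that the multiplicities in the quantisation of a Hamiltonian manifold are the quantisations of its reduced spaces. For compact symplectic manifolds, this was established by Meinrenken \cite{Me} and Meinrenken--Sjamaar \cite{MS}, with further proofs by Tian--Zhang \cite{TZ} and Paradan \cite{P01}. Ma--Zhang \cite{MZ} and Paradan \cite{P11} replaced compactness by properness of the moment map.

\subsection*{Generalisations}

\subsubsection*{$\Spinc$-manifolds}
The symplectic form is not needed. Cannas da Silva, Karshon and Tolman \cite{CKT} showed this for circle actions, and Paradan and Vergne \cite{PV1} for all compact, connected groups. Hochs and Song \cite{HS} extended the latter result to proper moment maps.

\subsubsection*{Singular spaces}
In algebraic geometry, Teleman's quantisation theorem \cite{Te} has a counterpart for quasi-smooth derived stacks, through Halpern-Leistner's virtual non-Abelian localisation formula \cite{HL}; see also \cite{GW}. That is the closest earlier work on singular zero sets. It relies on a complex structure and a stratification by instability, and neither is available here.

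One cannot remove the singularities of $Z$ by perturbing $s$, because equivariant sections generally have no transverse equivariant perturbations. Moreover, the principle is false for general $(M,E,s)$. It already fails if $M$ is a point and $E$ is a nontrivial character of a circle.

\subsection*{The main result}

For $m\in Z$, let $\kk_m$ be the infinitesimal stabiliser, and let $N_m=T_mM/\kk\cdot m$ be the slice. For $X\in\kk_m$, set
\[
\delta_m(X):=\tr_{N_m}|X|-\tr_{E_m}|X|.
\]
We call $\cM=(M,E,s)$ \emph{semipositive} if all the functions $\delta_m$ are nonnegative. We call it \emph{positive} if they are positive away from $0$. If $E=0$, then $\cM$ is semipositive.

\begin{theorem}[Quantisation commutes with reduction]\label{thm intro}
Suppose that $\cM$ is semipositive, and that the moment map is proper on $Z$. Then $\cM$ has a quantisation
\[
Q_K(\cM)=\bigoplus_\lambda m_\lambda\pi_\lambda ,
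\]
and each $m_\lambda$ is the finite sum \eqref{eq main} of indices on reduced spaces. If $\cM$ is positive, then for all small, generic $\varepsilon$,
\[
m_\lambda=Q(\cM_{\lambda+\varepsilon}).
\]
\end{theorem}

Here $\pi_\lambda$ is the irreducible representation with infinitesimal character $\lambda$. The hypothesis is optimal for tori: every pair of isotropy representations without fixed vectors that violates it occurs in a counterexample (Proposition \ref{prop sharp}).

The theorem also has consequences for smooth manifolds. A circle action on a compact $\Spin^h$-manifold $M$ has a moment map $\nu$ with values in a vector bundle of rank three. In the regular case, $M_0=\nu^{-1}(0)/S^1$ is a $\Spin$-orbifold of dimension $\dim M-4$. We show that, with $D^h_M$ the $\Spin^h$-Dirac operator,
\begin{equation}\label{eq intro h}
\bigl[\ind_{S^1}(D^h_M)\bigr]^{S^1}=\ind(D_{M_0}).
\end{equation}
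Theorem \ref{thm quat} is a more general statement. It includes the torus quotients of Galicki and Lawson \cite{GL}.

\subsection*{Ingredients of the proof}

Let $T<K$ be a maximal torus. The cross-section $Z\cap\mu^{-1}(\kt)$ of a moment map $\mu$ is usually singular, even if $E=0$, but it is again the zero set of a section. So in the present setting, the whole problem can be moved from $K$ to $T$. There, a convex function on $\kt$ moves the centre of the Witten deformation from $0$ to $\lambda$. This replaces the multiplicativity theorem, which is the hardest step in \cite{HS}. What remains is a local estimate, based on an inequality of Paradan and Vergne.

The localisation technique comes from \cite{P01,PV2}. The use of a Bott element on $\kk/\kt$ to pass to the torus appears in \cite{P01,LS}, and is related to Martin's work \cite{Ma}.

\subsection*{Scope}

This paper generalises a known principle and identifies the condition under which it holds. It does not settle a long-standing conjecture, and its tools are established ones. The groups are compact throughout. Optimality and the quaternionic application are proved for tori only.

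\subsection*{Notation and conventions}

We identify $\kk^*$ with $\kk$ using an invariant inner product, and cotangent vectors with tangent vectors using an invariant metric. A weight $\eta\in\kt$ is the character $\exp X\mapsto e^{i(\eta,X)}$. For a skew-adjoint endomorphism $X$ of a real vector space, $|X|=\sqrt{-X^2}$. For $X\in\kk$, we set $X^M_m=\frac{d}{dt}\big|_{t=0}\exp(-tX)m$, and denote the zero set of this vector field by $M^X$. A map $\varphi\colon M\to\kk$ defines the vector field $v^\varphi_m=\varphi(m)^M_m$.

We fix positive roots, with half sum $\rho$. The parameter $\lambda$ is always the sum of $\rho$ and a dominant integral weight. For a relatively open face $\sigma$ of the positive Weyl chamber, $\kk_\sigma$ is its centraliser, $\kk_\sigma'=[\kk_\sigma,\kk_\sigma]$, and $\rho_\sigma$ is half the sum of the positive roots of $\kk_\sigma$.

\section{A topological index}\label{sec top}

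Let $T_KM$ be the set of tangent vectors orthogonal to the orbits. An equivariant symbol $\tau$ is \emph{transversally elliptic} if it is invertible on $T_KM$ outside a compact set. It then has an index $\ind_K\tau\in\hat R(K)$, a formal sum of irreducible representations with finite multiplicities. We use the following properties, from \cite{At}; see \cite{PV2} for an exposition with our sign conventions.

\begin{enumerate}
\item[(I1)] The index is invariant under homotopies on $T_KM$ that are invertible outside a fixed compact set. It depends only on a neighbourhood of the points where $\tau$ is not invertible, and it is additive. If $\tau$ is also equivariant for a second compact group $G$ commuting with $K$, then $\ind_K\tau$ is the restriction of $\ind_{K\times G}\tau$.

\item[(I2)] If $\tau'$ is an elliptic symbol on a compact $K$-manifold, then $\ind_K(\tau\boxtimes\tau')=\ind_K\tau\otimes\ind_K\tau'$.

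\item[(I3)] One has $T_K(K\times_TM)=K\times_TT_TM$. Under this identification, the $K$-invariant part of the index of a symbol on $K\times_TM$ equals the $T$-invariant part of the index of the corresponding symbol on $M$.

\item[(I4)] Suppose $\beta\in\kt$ acts trivially on $M$, and by the scalar $id$ on the bundles on which $\tau$ acts. Then every weight $\eta$ of $\ind_T\tau$ satisfies $(\eta,\beta)=d$.

\item[(I5)] Suppose all points of $M$ have the same infinitesimal stabiliser in $\kt$. Then $[\ind_T\tau]^T$ is the index of the induced elliptic symbol on the orbifold $M/T$ (see also \cite{Ka}).

\item[(I6)] Let $N\to M$ be an equivariant Hermitian vector bundle, and let an additional circle act on $N$ by scalar multiplication. On the fibres, consider the symbol $(z,\zeta)\mapsto c(\zeta+iz)$ acting on $\ext N$. Its product with $\tau$ is transversally elliptic for $K\times S^1$, with index
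\[
(-1)^{\rk N}\sum_{j\geq0}\ind_{K\times S^1}\bigl(\tau\otimes\det N\otimes\Sym^jN\bigr).
\]
\end{enumerate}

\section{Virtual $\Spinc$-manifolds and proper moment maps}

\subsection{Virtual $\Spinc$-manifolds}

\begin{definition}
A \emph{virtual $\Spinc$ $K$-manifold} $\cM=(M,E,s,\cS)$ consists of
\begin{itemize}
\item a Riemannian $K$-manifold $M$;
\item an equivariant Euclidean vector bundle $E\to M$, with $\dim M+\rk E$ even;
\item an equivariant section $s$ of $E$, whose zero set we denote by $Z$;
\item a graded, equivariant spinor bundle $\cS$ for $TM\oplus E$, with Clifford action $c$.
\end{itemize}
\end{definition}

For an equivariant map $\varphi\colon M\to\kk$, consider the symbol
\begin{equation}\label{eq symbol}
\tau_\varphi(m,\zeta):=c\bigl(\zeta-v^\varphi_m,\ s(m)\bigr)\colon\cS^+_m\to\cS^-_m .
\end{equation}
On $T_KM$, it fails to be invertible exactly where $\zeta=0$ and $m$ lies in
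\[
\Crit(\varphi):=\{m\in Z;\ v^\varphi_m=0\}.
\]
So every invariant, compact, open subset $C$ of $\Crit(\varphi)$ has an index
\[
\ind_K(\cM,\varphi,C)\in\hat R(K).
\]
If $s$ is transverse to zero, then $Z$ inherits a $\Spinc$-structure. By the Thom isomorphism, the index is then that of the corresponding symbol on $Z$.

\begin{example}\label{ex koszul}
Suppose that $M$ has a spinor bundle $\cS_M$, and that $E$ is complex. Then we can take $\cS=\cS_M\otimes\ext E^*$. If $M$ is compact, the index is that of the Dirac operator coupled to the Koszul complex of $s$.
\end{example}

\subsection{Moment maps}

Let $L$ be the determinant line bundle of $\cS$, with an invariant Hermitian connection. Its \emph{moment map} $\mu\colon M\to\kk$ is defined by Kostant's formula
\[
2i(\mu,X)=\mathcal L_X-\nabla_{X^M}.
\]
An element $X\in\kk_m$ acts on $L_m$ by $2i(\mu(m),X)$. Hence
\begin{equation}\label{eq loc const}
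(\mu,X)\text{ is locally constant on }M^X.
\end{equation}
We write $\mu=\mu_\kt+\mu^\perp$ according to $\kk=\kt\oplus\kt^\perp$, and set $\kt_m=\kk_m\cap\kt$.

\begin{lemma}\label{lem finite}
Let $\Omega\subset M$ be compact.
\begin{enumerate}
\item There are finitely many affine subspaces $\mu_\kt(m)+\kt_m^\perp$ of $\kt$, for $m\in\Omega$.
\item Let $f\in C^\infty(\kt)$ have positive definite Hessian, and let $\varphi=\nabla f\circ\mu_\kt$. Then $\mu_\kt$ takes finitely many values on the zeroes of $v^\varphi$ in $\Omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
Finitely many algebras $\kh=\kt_m$ occur in $\Omega$, and finitely many components of each $M^\kh$ meet $\Omega$. So the first claim follows from \eqref{eq loc const}. If $v^\varphi_m=0$, then $\nabla f(\mu_\kt(m))\in\kt_m$. This says that $\mu_\kt(m)$ is a critical point of the restriction of $f$ to $\mu_\kt(m)+\kt_m^\perp$. By strict convexity, there is at most one such point.
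\end{proof}

\subsection{The index for proper moment maps}

From now on, $\mu|_Z$ is assumed to be proper. Apply Lemma \ref{lem finite} with $f=\frac12\|\cdot\|^2$. It shows that $\Crit(\mu)$ is the disjoint union of the compact sets
\[
C_\cO:=\Crit(\mu)\cap\mu^{-1}(\cO),
\]
where $\cO$ runs over the coadjoint orbits, and that finitely many orbits in any ball contribute. Recall the functions $\delta_m$, and the notions of semipositivity and positivity, from the introduction.

\begin{theorem}[Vanishing]\label{thm vanishing}
Suppose $\cM$ is semipositive. If the elements of $\cO$ have norm greater than $\|\lambda\|+\|\rho\|$, then $\pi_\lambda$ does not occur in $\ind_K(\cM,\mu,C_\cO)$.
\end{theorem}

This is proved in Section \ref{sec vanishing}. It shows that the following sum is well-defined.

\begin{definition}
The \emph{quantisation} of $\cM$ is
\[
Q_K(\cM):=\sum_\cO\ind_K(\cM,\mu,C_\cO)\ \in\hat R(K).
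\]
\end{definition}

For $E=0$, this is the index of \cite{HS}, by Braverman's index theorem \cite[Theorem 5.5]{Br}. If $Z$ is compact, then scaling $\mu$ to zero shows that it is the index of the elliptic symbol $\tau_0$.

\subsection{Cross-sections and fixed point sets}\label{sec constr}

Reduced spaces are defined using two constructions.

For the first, let $\Delta_\lambda$ be the graded spinor module for $\kt^\perp$ whose graded $T$-character is
\[
e^{-\lambda}\prod_{\alpha>0}(e^{\alpha/2}-e^{-\alpha/2}).
\]
The Dirac operator on $K/T$ with spinor bundle $K\times_T\Delta_\lambda$ has index $\pi_\lambda^*$. The \emph{cross-section} of $\cM$ is the virtual $\Spinc$ $T$-manifold
\[
\cY_\lambda:=\bigl(M,\ E\oplus\kt^\perp,\ (s,\mu^\perp),\ \cS\otimes\Delta_\lambda\bigr).
\]
Its zero set is $Y:=Z\cap\mu^{-1}(\kt)$, and its moment map is $\mu_\kt-\lambda$.

For the second, let $\cM$ be a virtual $\Spinc$ $T$-manifold, and let $\beta\in\kt$. Over $M^\beta$, write
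\[
TM=TM^\beta\oplus N,\qquad E=E^\beta\oplus F,
\]
where $\beta$ acts trivially on $E^\beta$ and invertibly on $N$ and $F$. Give $N$ and $F$ the complex structures for which $-i\beta$ is positive definite. There is a graded spinor bundle $\cS_0$ for $TM^\beta\oplus E^\beta$ such that $\cS|_{M^\beta}=\cS_0\otimes\ext N\otimes\ext F$. Set
\[
\cS^\beta:=(-1)^{\rk N}\cS_0\otimes\det N,\qquad\cM^\beta:=(M^\beta,E^\beta,s,\cS^\beta),
\]
where the sign denotes a change of grading.

The determinant line bundle of $\cS_0$ is $L\otimes(\det N\otimes\det F)^{-1}$. Therefore, $\beta$ acts on $\cS^\beta_m$ by $i\,d(m,\beta)$, where
\begin{equation}\label{eq d}
d(m,\beta):=(\mu(m),\beta)+\tfrac14\bigl(\tr_{T_mM}|\beta|-\tr_{E_m}|\beta|\bigr).
\end{equation}
This is a locally constant function of $m\in M^\beta$.

\subsection{Quantisation commutes with reduction: the main result}\label{sec main}

Fix $\lambda$, and a small element $\varepsilon\in\kt$. Consider the pairs $(\sigma,\kh)$, where $\sigma$ is a face with $\lambda-\rho_\sigma\in\sigma$, and $\kh\subset\kt$ is a subalgebra containing $\kt\cap\kk'_\sigma$. Write $\varepsilon=\varepsilon'+\varepsilon''$, with $\varepsilon'\in\kh$ and $\varepsilon''\perp\kh$. Set
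\[
\xi_{\sigma,\kh}:=\lambda-\rho_\sigma+\varepsilon'',\qquad\beta_{\sigma,\kh}:=-\rho_\sigma-\varepsilon',
\]
and
\[
Z_{\sigma,\kh}:=\bigl\{m\in Z;\ \mu(m)=\xi_{\sigma,\kh},\ \ \kk_m=\kk_\sigma'+\kh,\ \ \delta_m(\beta_{\sigma,\kh})=0\bigr\}.
\]
Finitely many of these sets are nonempty.

We will see in Section \ref{sec proof} that, for generic $\varepsilon$, the quotient $Z_{\sigma,\kh}/T$ is the compact zero set of a section of a vector bundle over an orbifold. We will also see that
\begin{equation}\label{eq def red}
Q(\cM_{\sigma,\kh}):=\bigl[\ind_T\bigl(\cY_\lambda^{\beta_{\sigma,\kh}},\ \mu_\kt-\lambda-\varepsilon,\ Z_{\sigma,\kh}\bigr)\bigr]^T
\end{equation}
is the index of the associated elliptic symbol on that orbifold. If the section is transverse to zero, this is the index of a $\Spinc$-Dirac operator on $Z_{\sigma,\kh}/T$.

Similarly, suppose $a\in\kt$, and $T$ acts locally freely on $Z\cap\mu^{-1}(a)$. Then the reduced space $(Z\cap\mu^{-1}(a))/T$ has the index
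\[
Q(\cM_a):=\bigl[\ind_T\bigl(\cY_\lambda,\ \mu_\kt-a,\ Z\cap\mu^{-1}(a)\bigr)\bigr]^T .
\]

\begin{theorem}[Quantisation commutes with reduction]\label{thm main}
Let $\cM$ be a semipositive virtual $\Spinc$ $K$-manifold, whose moment map is proper on $Z$. Let $m_\lambda$ be the multiplicity of $\pi_\lambda$ in $Q_K(\cM)$. For all small enough $\varepsilon\in\kt$ outside a finite union of proper affine subspaces,
\begin{equation}\label{eq main}
m_\lambda=\sum_{(\sigma,\kh)}Q(\cM_{\sigma,\kh}).
\end{equation}
Furthermore:
\begin{enumerate}
\item If $\cM$ is positive, then $m_\lambda=Q(\cM_{\lambda+\varepsilon})$.
\item If $\kk_m$ is Abelian for all $m\in Z$, and $T$ acts locally freely on $Z\cap\mu^{-1}(\lambda)$, then $m_\lambda=Q(\cM_\lambda)$.
\end{enumerate}
\end{theorem}

\begin{remark}
Suppose that $E=0$ and $M$ is connected. For $m\in Z_{\sigma,\kh}$, the element $\beta_{\sigma,\kh}$ acts trivially on the slice $N_m$. By genericity, so does $\kh$, and hence so does the ideal $\kk_m$ that it generates. So $\kk_m$ is the generic stabiliser of the action. Thus a face $\sigma$ contributes only if $\kk'_\sigma$ is conjugate to the commutator algebra of the generic stabiliser. This is the condition in \cite{PV1,HS}. For $E\neq0$, different stabiliser types are allowed to contribute.
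\end{remark}

\begin{example}
Let a torus act on $M$, and let $W$ be an invariant function. Take $E=T^*M$ and $s=dW$. Then all $\delta_m$ vanish. So Theorem \ref{thm main} applies to every critical locus on which the moment map is proper.
\end{example}

\section{Vanishing multiplicities}\label{sec vanishing}

\subsection{Localisation for tori}

\begin{proposition}\label{prop loc}
Let $\cM$ be a virtual $\Spinc$ $T$-manifold, and let $\varphi\colon M\to\kt$ be invariant. Let $C$ be an invariant, compact, open subset of $\Crit(\varphi)$, on which $\varphi$ has the constant value $\beta$. Then
\begin{equation}\label{eq loc}
\ind_T(\cM,\varphi,C)=\sum_{j,k\geq0}(-1)^k\ind_T\bigl(\tau^\beta_\varphi\otimes\Sym^jN\otimes\ext^kF\bigr),
\end{equation}
where $\tau^\beta_\varphi$ is the symbol \eqref{eq symbol} of $\cM^\beta$, restricted to a neighbourhood of $C$. In particular,
\[
[\ind_T(\cM,\varphi,C)]^T=
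\begin{cases}
0&\text{if $d(\cdot,\beta)>0$ on $C$;}\\
[\ind_T(\cM^\beta,\varphi,C)]^T&\text{if $d(\cdot,\beta)=0$ on $C$.}
\end{cases}
\]
\end{proposition}

\begin{proof}
We may assume that $\beta\neq0$. Let $V$ be a small, invariant, relatively compact neighbourhood of $C$ in $M^\beta$. Identify a neighbourhood of $V$ in $M$ with a disc bundle $U$ in $p\colon N|_V\to V$. Choose an invariant Hermitian connection on $N$. By homotopy invariance, we may assume that $TM$, $E$ and $\cS$ are pulled back from $V$, together with their metrics and Clifford actions.

Finitely many stabiliser algebras occur in $U$, and those at points outside $V$ do not contain $\beta$. So no element of $\kt$ close enough to $\beta$ fixes a point of $U\setminus V$. If $U$ is small, the linear homotopy from $(\varphi,s)$ to $(p^*\varphi,p^*s)$ therefore has no critical points outside $V$. On $V$, this homotopy is constant. So we may replace $(\varphi,s)$ by $(p^*\varphi,p^*s)$.

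At $z\in N_x$, the vector field $v^{p^*\varphi}$ has horizontal part $v^\varphi_x$ and vertical part $-A_xz$, for a skew-Hermitian endomorphism $A_x$. For $x\in C$, this endomorphism is the action of $\beta$. Hence $-iA$ is positive definite on $V$, if $V$ is small enough. The symbol now extends to all of $N|_V$ without new critical points. It is equivariant for the circle acting on $N$ by scalars, so by (I1) it suffices to compute its index for $T\times S^1$.

Replace $A$ by $A_r=(1-r)A+ri$, for $r\in[0,1]$. Where the resulting symbol is not invertible, the vertical part of the tangent vector is $-A_rz$. This is orthogonal to the circle orbit only if $(A_rz,iz)=0$, that is, if $z=0$. Orthogonality to the $T$-orbit then gives $x\in C$. So we have a homotopy of symbols that are transversally elliptic for $T\times S^1$.

For $r=1$, we obtain the product symbol of (I6), tensored with $\ext F$. The last factor carries the zero map, because $s|_V$ takes values in $E^\beta$. This proves \eqref{eq loc}.

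The weights of $\beta$ on $\Sym^jN\otimes\ext^kF$ are positive unless $j=k=0$. So the remaining claims follow from (I4) and \eqref{eq d}.
\end{proof}

\subsection{Passing to the maximal torus}

\begin{proposition}\label{prop ab}
Let $C$ be a $K$-invariant, compact, open subset of $\Crit(\mu)$. Then
\[
\bigl[\ind_K(\cM,\mu,C):\pi_\lambda\bigr]=\bigl[\ind_T(\cY_\lambda,\mu_\kt,C\cap Y)\bigr]^T.
\]
\end{proposition}

\begin{proof}
Replace $M$ by an invariant neighbourhood of $C$ with no other critical points. By (I2), the left hand side is the invariant part of the index of the product of $\tau_\mu$ and the Dirac symbol on $K/T$ with index $\pi_\lambda^*$. This product is a symbol on $M\times K/T=K\times_TM$.

For $\zeta\in T_mM$, define $\psi(\zeta)\in\kk$ by $(\psi(\zeta),X)=(\zeta,X^M_m)$. A vector $(\zeta,\eta)\in T_mM\oplus\kt^\perp$ at the point $(m,eT)$ is orthogonal to the $K$-orbit if and only if $\eta=\psi(\zeta)$. This in particular requires that $\psi(\zeta)\in\kt^\perp$, that is, $\zeta\in T_TM$. By (I3), we therefore have to compute the invariant part of the index of the case $r=0$ of the symbols
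\[
c\bigl(\zeta-v^\mu,\ s,\ (1-r)\psi(\zeta)+r\mu^\perp\bigr),\qquad r\in[0,1],
\]
defined on $T_TM$ and acting on $\cS\otimes\Delta_\lambda$.

Suppose such a symbol is not invertible at $\zeta\in T_TM$. Then $s=0$, $\zeta=v^\mu$ and $(1-r)\psi(\zeta)=-r\mu^\perp$. Also,
\[
\|v^\mu\|^2=(\psi(\zeta),\mu)=(\psi(\zeta),\mu^\perp).
\]
The last expression is nonpositive if $r<1$, and zero if $r=1$. So $\zeta=0$, and the base point lies in $C$. Hence the family is an admissible homotopy.

For $r=1$, the symbol is invertible wherever $\mu^\perp\neq0$. We may therefore deform $v^\mu$ linearly to $v^{\mu_\kt}$. The result is the symbol \eqref{eq symbol} of $\cY_\lambda$.
\end{proof}

\subsection{Proof of Theorem \ref{thm vanishing}}

Let $m\in Y$ and $\beta\in\kt_m$. As representations of $\kk_m$, we have $T_mM=N_m\oplus\kk/\kk_m$. Also, $\tr_{\kt^\perp}|\beta|=\tr_\kk|\beta|$. So for $\cY_\lambda$, the function \eqref{eq d} is
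\begin{equation}\label{eq dY}
d_\lambda(m,\beta)=(\mu(m)-\lambda,\beta)+\tfrac14\delta_m(\beta)-\tfrac14\tr_{\kk_m}|\beta| .
\end{equation}
We have $\frac14\tr_\kk|\beta|=\frac12\sum_{\alpha>0}|(\alpha,\beta)|\leq\|\rho\|\|\beta\|$. So semipositivity implies that
\begin{equation}\label{eq crude}
d_\lambda(m,\beta)\geq(\mu(m)-\lambda,\beta)-\|\rho\|\|\beta\| .
\end{equation}

The set $C_\cO\cap Y$ splits into finitely many parts, on each of which $\mu$ has a constant value $\beta\in\cO\cap\kt$. On such a part, \eqref{eq crude} gives
\[
d_\lambda(m,\beta)\geq\|\beta\|\bigl(\|\beta\|-\|\lambda\|-\|\rho\|\bigr)>0 .
\]
Theorem \ref{thm vanishing} now follows from Propositions \ref{prop loc} and \ref{prop ab}.\qed

\section{Shifting}

The quantisation of $\cM$ is defined by a deformation centred at $0$. We now move this centre to a point near $\lambda$.

\begin{proposition}\label{prop shift}
There is an $R>\|\lambda\|+\|\rho\|+1$ such that for all $a\in\kt$ with $\|a-\lambda\|\leq1$,
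\[
m_\lambda=\bigl[\ind_T(\cY_\lambda,\mu_\kt-a,C_a)\bigr]^T,
\]
where
\[
C_a:=\{m\in Y;\ \|\mu(m)\|<R,\ \mu(m)-a\in\kt_m\}.
\]
\end{proposition}

\begin{proof}
Let $\chi\in C^\infty(\kt)$ be equal to $1$ on the unit ball, and to $0$ outside the ball of radius $2$. Set
\[
f(\xi):=\tfrac12\|\xi\|^2-\chi(\xi/R)(a,\xi).
\]
There is a constant $B$, depending only on $\chi$ and $\lambda$, such that
\[
\|\nabla f(\xi)-\xi\|\leq B,\qquad\|\operatorname{Hess}f-1\|\leq B/R.
\]
Choose $R>2B+\|\lambda\|+\|\rho\|+1$. Then the Hessian of $f$ is positive definite.

Choose $R'>2R$ that is not a value of $\|\mu\|$ on $\Crit(\mu)$, and restrict to $U=\{\|\mu\|<R'\}$. By Theorem \ref{thm vanishing} and Proposition \ref{prop ab}, $m_\lambda$ is the invariant part of the index of $\cY_\lambda|_U$, deformed by $\mu_\kt$.

The maps $\mu_\kt$ and $\varphi:=\nabla f\circ\mu_\kt$ agree on $Y$ outside the compact set $Y\cap\{\|\mu\|\leq2R\}$. So the linear homotopy between them is admissible, and we may deform by $\varphi$ instead.

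By Lemma \ref{lem finite}, the critical set of $\varphi$ in $Y\cap U$ splits into finitely many compact parts, on which $\mu$ has a constant value $\xi$. Consider a part with $\|\xi\|\geq R$, and set $\beta=\nabla f(\xi)$. Then $\|\beta\|\geq R-B$, and \eqref{eq crude} gives
\[
d_\lambda(m,\beta)\geq\|\beta\|\bigl(\|\beta\|-B-\|\lambda\|-\|\rho\|\bigr)>0.
\]
By Proposition \ref{prop loc}, this part does not contribute. The other parts make up $C_a$, and near them $\varphi=\mu_\kt-a$.
\end{proof}

\section{Quantisation commutes with reduction}\label{sec proof}

\subsection{Properties of the function $d_\lambda$}

The following inequality is due to Paradan and Vergne \cite{PV1}. We include a proof.

\begin{lemma}\label{lem magic}
For all $\xi\in\kt$, with centraliser $\kk_\xi$,
\[
\|\xi-\lambda\|^2\geq\tfrac14\tr_{\kk_\xi}|\xi-\lambda| .
\]
If equality holds, then $\xi$ lies in a face $\sigma$ of the positive Weyl chamber, and $\xi=\lambda-\rho_\sigma$.
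\end{lemma}

\begin{proof}
Let $\rho_\xi$ be half the sum of the positive roots of $\kk_\xi$. Let $\lambda'$ be the orthogonal projection of $\lambda$ to the span of these roots. The right hand side of the inequality is $(\rho_\xi,\lambda')$.

For all positive roots $\alpha$, the number $\langle\lambda,\alpha^\vee\rangle$ is a positive integer. So, for $\kk_\xi$, the element $\lambda'$ is strictly dominant and $\lambda'-\rho_\xi$ is dominant. Hence
\[
\|\xi-\lambda\|^2\geq\|\lambda'\|^2\geq(\rho_\xi,\lambda'),
\]
with equality only if $\lambda-\xi=\lambda'=\rho_\xi$.

In that case, every simple root $\alpha$ of $\kk_\xi$ satisfies $\langle\lambda,\alpha^\vee\rangle=1$, so it is a simple root of $\kk$. The other simple roots $\alpha$ of $\kk$ satisfy $\langle\rho_\xi,\alpha^\vee\rangle\leq0$, so $\langle\xi,\alpha^\vee\rangle\geq1$. Thus $\xi$ is dominant.
\end{proof}

\begin{lemma}\label{lem d}
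Let $\varepsilon$ be small enough, and set $a=\lambda+\varepsilon$. Then for all $m\in C_a$,
\[
d_\lambda(m,\mu(m)-a)\geq0 .
\]
Equality holds if and only if $m$ lies in one of the sets $Z_{\sigma,\kh}$.
\end{lemma}

\begin{proof}
First, let $m\in Y$ be a point for which there is a face $\sigma$, with $\lambda-\rho_\sigma\in\sigma$, such that
\begin{equation}\label{eq near}
\rho_\sigma\in\kh:=\kt_m,\qquad\mu(m)=\lambda-\rho_\sigma+\varepsilon'' .
\end{equation}
Here $\varepsilon=\varepsilon'+\varepsilon''$ is the decomposition with respect to $\kh$, as before. Then
\[
\beta:=\mu(m)-a=-\rho_\sigma-\varepsilon'\in\kh,
\]
so $m\in C_a$. For small $\varepsilon$, we have $\kk_m\subset\kk_{\mu(m)}\subset\kk_\sigma$, and $\beta$ pairs negatively with all positive roots of $\kk_\sigma$. Therefore,
\[
(\mu(m)-\lambda,\beta)=-(\rho_\sigma,\beta)=\tfrac14\tr_{\kk_\sigma}|\beta| .
\]
So \eqref{eq dY} becomes
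\[
d_\lambda(m,\beta)=\tfrac14\delta_m(\beta)+\tfrac14\tr_{\kk_\sigma/\kk_m}|\beta|\geq0 .
\]
The last trace vanishes if and only if $\kk_m$ contains all root spaces of $\kk_\sigma$, that is, $\kk_m=\kk'_\sigma+\kh$. So $d_\lambda(m,\beta)=0$ if and only if $m\in Z_{\sigma,\kh}$. All points of the sets $Z_{\sigma,\kh}$ satisfy \eqref{eq near}.

It remains to show that, for small $\varepsilon$, every $m\in C_a$ with $d_\lambda(m,\mu(m)-a)\leq0$ satisfies \eqref{eq near}. Suppose not. Then there are counterexamples $m_n\in C_{\lambda+\varepsilon_n}$, with $\varepsilon_n\to0$. By properness, we may assume that $m_n$ converges to a point $m_0\in Y$, and that $\kh=\kt_{m_n}$ does not depend on $n$.

For large $n$, the points $m_n$ and $m_0$ lie in the same component of $M^\kh$. So $d_\lambda(m_n,\cdot)=d_\lambda(m_0,\cdot)$ on $\kh$. Set $\xi=\mu(m_0)$. Taking limits, we find that $\xi-\lambda\in\kh$, and $d_\lambda(m_0,\xi-\lambda)\leq0$.

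Now $\kk_{m_0}\subset\kk_\xi$, and $\delta_{m_0}\geq0$. So \eqref{eq dY} shows that equality holds in Lemma \ref{lem magic}. Hence $\xi=\lambda-\rho_\sigma\in\sigma$ for a face $\sigma$, and $\rho_\sigma\in\kh$. Finally, $\mu(m_n)-\xi$ is orthogonal to $\kh$ by \eqref{eq loc const}, while $\mu(m_n)-\lambda-\varepsilon_n\in\kh$. This gives $\mu(m_n)=\xi+\varepsilon_n''$. So $m_n$ satisfies \eqref{eq near}, a contradiction.
\end{proof}

\subsection{Reduced spaces}

Let $\Omega$ be a compact neighbourhood of $Y\cap\{\|\mu\|\leq R\}$ in $M$. Consider the finitely many affine subspaces $A=\mu_\kt(m)+\kt_m^\perp$, for $m\in\Omega$. Let $p_A$ be the orthogonal projection onto $A$. We call $\varepsilon$ \emph{generic} if $a=\lambda+\varepsilon$ has the following properties.
\begin{enumerate}
\item[(G1)] The points $p_A(a)$ are distinct.
\item[(G2)] For each $A=\mu_\kt(m)+\kt_m^\perp$, the element $p_A(a)-a\in\kt_m$ lies in no proper subalgebra of $\kt_m$ that is zero or of the form $\kt_{m'}$, with $m'\in\Omega$.
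\end{enumerate}
The map $a\mapsto p_A(a)-a$ is affine, with image $\kt_m$. So these conditions exclude finitely many proper affine subspaces.

Let $\varepsilon$ be small and generic. For $m\in C_a$, we have $\mu(m)=p_A(a)$, with $A=\mu(m)+\kt_m^\perp$. So by (G1), the algebra $\kt_m$ is determined by $\mu(m)$. The function $d_\lambda$ is locally constant on each level set of $\mu$ in $C_a$. Hence Lemma \ref{lem d} implies that the sets $Z_{\sigma,\kh}$ are disjoint, compact and open in $C_a$. In particular, \eqref{eq def red} is well-defined.

Write $\beta=\beta_{\sigma,\kh}$. By (G2), all points in a neighbourhood $V$ of $Z_{\sigma,\kh}$ in $M^\beta$ have infinitesimal stabiliser $\kh$ in $\kt$. Let $\kh^\perp$ be the complement of $\kh$ in $\kt$. It is identified with the tangent spaces to the orbits in $V$. Under this identification, $-v^{\mu_\kt-a}$ is the $\kh^\perp$-component of $a-\mu_\kt$.

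So by (I5), the number \eqref{eq def red} is the index of the symbol $\tau_0$ on the orbifold $V/T$, for the section
\begin{equation}\label{eq section}
\bigl(s,\ \mu^\perp,\ (a-\mu_\kt)_{\kh^\perp}\bigr)\quad\text{of}\quad E^\beta\oplus(\kt^\perp)^\beta\oplus\kh^\perp .
\end{equation}
If $V$ is small enough, the zero set of this section is $Z_{\sigma,\kh}/T$. As always on an orbifold, only the part of the spinor bundle fixed by the generic stabiliser is used. This is the description announced in Subsection \ref{sec main}. The same argument, with $\beta=0$ and $\kh=0$, applies to $Q(\cM_a)$.

\subsection{Proof of Theorem \ref{thm main}}

Start from Proposition \ref{prop shift}, with $a=\lambda+\varepsilon$. Split $C_a$ into finitely many compact parts on which $\mu$ and $d_\lambda(\cdot,\mu-a)$ are constant. Apply Proposition \ref{prop loc} to each part. By Lemma \ref{lem d}, the parts outside the sets $Z_{\sigma,\kh}$ contribute zero, and each set $Z_{\sigma,\kh}$ contributes \eqref{eq def red}. This proves \eqref{eq main}.

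Suppose that $\cM$ is positive, and that $Z_{\sigma,\kh}$ is nonempty. Then $\beta_{\sigma,\kh}=0$. So $\sigma$ is the open face, and $\kh=0$ by (G2). Condition (G2) also shows that $T$ acts locally freely on $Z\cap\mu^{-1}(a)$. So the only term in \eqref{eq main} is $Q(\cM_{\lambda+\varepsilon})$.

Finally, suppose that all $\kk_m$ are Abelian. Then only the open face contributes. If $T$ acts locally freely on $Z\cap\mu^{-1}(\lambda)$, then by properness it acts locally freely on all nearby levels. So again only $\kh=0$ contributes. Letting $a$ tend to $\lambda$ in \eqref{eq section} is a homotopy of elliptic symbols, so $Q(\cM_{\lambda+\varepsilon})=Q(\cM_\lambda)$.\qed

\subsection{Optimality}

\begin{proposition}\label{prop sharp}
Let $V$ and $W$ be real representations of a torus $T$, without nonzero fixed vectors. Suppose that $\tr_V|X|<\tr_W|X|$ for some $X\in\kt$. Then there are a $\Spinc$-structure and a proper moment map $\mu$ on the virtual manifold $(V,V\times W,0)$, such that $\Crit(\mu)=\{0\}$, and a weight outside the closed set $\mu(V)$ has multiplicity $\pm1$ in the index.
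\end{proposition}

\begin{proof}
We may assume that no weight of $V$ or $W$ vanishes on $X$. Choose complex structures such that the weights $\theta_j$ of $V$ and $\vartheta_k$ of $W$ are positive on $X$. The elements $b\in\kt$ satisfying
\[
(\theta_j,b)>0,\qquad(\vartheta_k,b)>0,\qquad\sum_j(\theta_j,b)<\sum_k(\vartheta_k,b)
\]
form an open cone, which contains $X$. So we can twist the spinor bundle $\ext V\otimes\ext W$ by a character to make $b:=\mu(0)$ lie in this cone. For a connection with linear coefficients, we get the proper moment map
\[
\mu(z)=b+\sum_j|z_j|^2\theta_j .
\]

If $v^\mu_z=0$, then $(\theta_j,\mu(z))=0$ whenever $z_j\neq0$. So $(\mu(z)-b,\mu(z))=0$, and hence
\[
\|\mu(z)-b\|^2=-(\mu(z)-b,b).
\]
The right hand side is negative unless $z=0$. So $\Crit(\mu)=\{0\}$.

By \eqref{eq loc}, the index is $\pm\C_\eta\otimes\Sym V\otimes\ext W$, where
\[
\eta=b+\tfrac12\sum_j\theta_j-\tfrac12\sum_k\vartheta_k .
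\]
The weight $\eta$ has multiplicity $\pm1$, and $(\eta,b)<\|b\|^2\leq(\mu,b)$ everywhere on $V$.
\end{proof}

\section{Quaternionic reduction}

\subsection{The statement}

Let a torus $T$ of dimension $k$ act on a compact, oriented, even-dimensional manifold $M$. Let $\Lambda\to M$ be an equivariant, oriented Euclidean vector bundle of rank three, with an invariant connection. For $X\in\kt$, Kostant's formula gives a section
\[
\nu_X:=\mathcal L_X-\nabla_{X^M}
\]
of $\mathfrak{so}(\Lambda)\cong\Lambda$. These sections combine to an invariant section $\nu$ of $\Lambda\otimes\kt^*$.

Suppose that $\nu$ is transverse to zero, and that $T$ acts locally freely on its zero set. Then
\[
M_0:=\nu^{-1}(0)/T
\]
is an orbifold of dimension $\dim M-4k$, and $\Lambda$ descends to it. If $M$ is quaternion-K\"ahler with nonzero scalar curvature, and $\Lambda$ is its bundle of complex structures, then $M_0$ is the Galicki--Lawson quotient \cite{GL}.

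Locally, $\Lambda=\mathfrak{su}(H)$ for a complex bundle $H$ of rank two. Fix $q\geq k$, and suppose that $TM\oplus\Lambda^{\oplus q}$ has an equivariant $\Spin$-structure. For odd $q$, this amounts to a $\Spin^h$-structure. For $j\geq0$ with $j\equiv q\bmod2$, the tensor product of the local spinor bundle of $M$ and $\Sym^jH$ is globally defined. Let $I_j(M)$ be the equivariant index of its Dirac operator. We also set $I_{-1}=0$ and $I_{-j-2}=-I_j$.

Along $\nu^{-1}(0)$, we have $TM\cong TM_0\oplus\kt\oplus\Lambda^{\oplus k}$. The sum of two copies of an oriented bundle has a canonical $\Spin$-structure. So $TM_0\oplus\Lambda^{\oplus(q-k)}$ inherits a $\Spin$-structure, and the integer $I_{q-k}(M_0)$ is defined. The orientation of $M_0$ is fixed in the proof below.

\begin{theorem}\label{thm quat}
Suppose that for all $m\in M$ and $X\in\kt_m$,
\begin{equation}\label{eq quat cond}
\tr_{T_mM}|X|\geq2(k-1)\|\nu_X(m)\| .
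\end{equation}
Then
\[
I_{q-k}(M_0)=\sum_{j=0}^k(-1)^j\binom kj\,[I_{q-2j}(M)]^T .
\]
Condition \eqref{eq quat cond} holds for every circle action. It also holds if $M$ has an invariant almost quaternion-Hermitian structure $\Lambda$, and $\dim M\geq4(k-1)$.
\end{theorem}

The case $k=q=1$ is \eqref{eq intro h}.

\subsection{Proof of Theorem \ref{thm quat}}

Let $P\to M$ be the unit sphere bundle of $\Lambda$. Let $\mathbb L$ be its vertical tangent bundle, viewed as a complex line bundle. The pullback of $\Lambda$ to $P$ is $\R\oplus\mathbb L$, and accordingly we write $\nu=(\nu_\R,\nu_\C)$. For the induced connection on $\mathbb L$, we have
\[
\mathcal L_X-\nabla_{X^P}=i\nu_\R(X).
\]

For every $j\equiv q\bmod2$, the manifold $P$ has a spinor bundle $\cS_j$ with determinant line bundle $\mathbb L^{j+1}$, and $\cS_{j-2}=\cS_j\otimes\mathbb L^{-1}$. By multiplicativity of the index and the Borel--Weil--Bott theorem on the fibres, its index is $I_j(M)$.

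Take $E=\mathbb L\otimes\kt^*$, and consider
\[
\cM:=(P,\ E,\ \nu_\C,\ \cS_q\otimes\ext E^*).
\]
By Example \ref{ex koszul},
\[
Q_T(\cM)=\sum_{j=0}^k(-1)^j\binom kjI_{q-2j}(M).
\]
The determinant line bundle of $\cM$ is $\mathbb L^p$, with $p=q+1-k>0$. So its moment map is $\frac p2\nu_\R$.

Let $z\in P$ be a zero of $\nu_\C$, lying over $m\in M$, and let $X\in\kt_z$. Then $X$ acts on $\mathbb L_z$ by $\pm i\|\nu_X(m)\|$. Hence
\[
\delta_z(X)=\tr_{T_mM}|X|+2\|\nu_X(m)\|-2k\|\nu_X(m)\| .
\]
So $\cM$ is semipositive by \eqref{eq quat cond}, and the second part of Theorem \ref{thm main} applies with $\lambda=0$.

The reduced space $\{\nu_\C=0,\ \nu_\R=0\}/T$ is the sphere bundle of $\Lambda$ over $M_0$, and it is cut out transversally. Its $\Spinc$-structure has determinant line bundle $\mathbb L^p$, and comes from the $\Spin$-structure inherited by $TM_0\oplus\Lambda^{\oplus(p-1)}$. Orient $M_0$ by the grading of this $\Spinc$-structure. Integrating over the fibres once more, we obtain
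\[
Q(\cM_0)=I_{p-1}(M_0)=I_{q-k}(M_0).
\]
This proves the formula.

For $k=1$, condition \eqref{eq quat cond} is trivially true. In the almost quaternion-Hermitian case, write $\dim M=4n$. An element $X\in\kt_m$ acts on $T_mM$ through $\mathfrak{sp}(n)\oplus\mathfrak{sp}(1)$. Its complex weights are $\ell/2\pm e_j$, for $j=1,\dots,n$ and some real numbers $e_j$, where $\ell=\|\nu_X(m)\|$. Thus
\[
\tr_{T_mM}|X|=2\sum_{j=1}^n\bigl(|\ell/2+e_j|+|\ell/2-e_j|\bigr)\geq2n\ell .
\]
This implies \eqref{eq quat cond} if $n\geq k-1$.\qed

\begin{remark}
The same proof applies to noncompact $M$ if $\|\nu\|$ is proper. It then gives $I_{q-k}(M_0)=[Q_T(\cM)]^T$. In this case, $\nu_\R$ is proper on the zero set of $\nu_\C$, but it need not be proper on $P$. So the individual indices $I_j(M)$ are not defined by \cite{HS}, whereas $Q_T(\cM)$ is defined.
\end{remark}

\end{document}
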